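\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\tl}{\mathsf t}
\newcommand{\ep}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\vp}{\varphi}
\newcommand{\norm}[1]{\lVert #1\rVert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
{\large\textbf{Automorphic equivalence along continuous gapped paths}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

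{\small\noindent\textbf{Abstract:}
We study a path $H(s)=\sum_xH_x(s)$ of quantum spin Hamiltonians with rapidly decaying interactions, in any dimension, whose finite-volume spectral gap is bounded below uniformly. We prove that continuity of the terms, uniform in the site and in the volume, is enough for the ground state projections to be conjugate under the flow of an almost local interaction. This removes the differentiability assumption from the automorphic equivalence theorem of Bachmann, Michalakis, Nachtergaele and Sims. It follows that a continuous gapped path can always be replaced with a smooth path of almost local Hamiltonians having the same endpoints and the same gap.}

\section{Introduction}

Two quantum lattice Hamiltonians are said to lie in the same gapped phase when they are joined by a continuous path $s\mapsto H(s)$ of local Hamiltonians whose gap stays open, uniformly in $s$ and in the volume (see \cite{CGW}). The main tool for working with this definition is Hastings' quasi-adiabatic continuation \cite{H04,HW}, which was made into a general theorem by Bachmann, Michalakis, Nachtergaele and Sims \cite{BMNS} (see also \cite{NSY}). If the path is differentiable, the ground state projection solves
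\begin{equation}\label{qa}
P'(s)=i[D(s),P(s)],\qquad D(s)=\int_\R v(t)\,e^{itH(s)}H'(s)\,e^{-itH(s)}\,dt,
\end{equation}
for a fixed, rapidly decaying kernel $v$. The operator $D(s)$ is a sum of almost local terms, and in the thermodynamic limit its flow becomes an automorphism which carries the ground states of $H(0)$ onto those of $H(s)$. This \emph{automorphic equivalence} is the usual way of proving that a quantity is an invariant of the phase, as in \cite{Og,KS}.

\smallskip

Formula (\ref{qa}) needs a derivative, and the resulting bounds depend on the length of the path. For this reason the rigorous theory has been built on a stronger notion of phase than the original one. Bachmann and Ogata \cite{BO} distinguish the continuous classification from the $C^1$-classification, and they work with the latter because it is the one to which \cite{BMNS} applies. The infinite-volume theorem of Moon and Ogata \cite{MO} also assumes differentiability. More recently, Kubota \cite{Ku} formulates the homotopy theory of gapped systems in terms of smooth families, and points out that a continuous homotopy is not known to admit smooth approximations. As far as we know, it has remained open whether automorphic equivalence holds along a continuous path, or even along a H\"older continuous one.

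\smallskip

We answer this question positively, for quantum spin systems with the finite-volume gap condition of \cite{BMNS}. More precisely:
\begin{itemize}
\item[(i)] Automorphic equivalence holds for an arbitrary modulus of continuity, in every dimension and for any isolated part of the spectrum (Theorems \ref{thm:main} and \ref{thm:limit}). Neither frustration-freeness nor stability of the gap is assumed.
\item[(ii)] If the path stays within a small distance $\ep$ of its starting point, the generator of the flow has size at most $C\ep^{1/2}$, however long the path is. For differentiable paths too, this is not given by (\ref{qa}).
\item[(iii)] Within the class of almost local interactions, continuous paths and smooth paths define the same phases (Theorem \ref{thm:smooth}). The classification of \cite{BO} is valid for continuous paths (Corollary \ref{cor:BO}).
\end{itemize}

\smallskip

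One cannot obtain these results by mollifying the path, because a uniform gap is not an open condition. For instance, the chain $-\sigma^z_1-\sum_{x<L}\sigma^z_x\sigma^z_{x+1}$ has a unique ground state and gap $2$, and adding $L^{-1}\sum_x\sigma^z_x$ closes this gap. We therefore do not try to integrate (\ref{qa}). The unitary is built from the two endpoints alone, by a Newton scheme with truncations at increasing ranges, in the manner of \cite{Mo}. Iterated conjugations of spin Hamiltonians appear in \cite{BHM,DS}, where they rely on the special structure of the unperturbed model. Yin and Lucas \cite{YL} apply them to an arbitrary gapped Hamiltonian, but the iteration then has to be stopped with a small non-zero remainder.

Two ingredients allow us to run the scheme to the end. The first is a nonlinear truncation, described in Appendix A. It replaces a local operator which almost commutes with a gapped projection by a \emph{small} local operator having the same commutator. Thanks to it, the successive corrections are small by construction, and the only question is whether their product reaches the target. The second is a continuity argument. If the product comes close to the target, then its tail is a small flow joining the $n$-th iterate to the target, and this is exactly what is needed to check that the $n$-th step reduces the error. The distance to the target thus avoids a whole interval of values, and the intermediate value theorem concludes.

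\smallskip

Section \ref{sec:setting} contains the assumptions, the basic tools and the statements of the three theorems. These are proved in Sections \ref{sec:transport}, \ref{sec:limit} and \ref{sec:smooth} respectively. Appendix A deals with the truncation, and Appendix B gives the propagation estimates in the form we need.

\smallskip

We call \emph{data} the quantities $c_0,\nu,f,\ga$ introduced below. Unless otherwise stated, constants depend only on the data and on their indices. They never depend on the volume.

\section{Formulation of the problem}\label{sec:setting}

\subsection{Assumptions}
Let $(\Lambda,d)$ be a finite metric space, each site of which carries a finite-dimensional Hilbert space. We write $\cA_X$ for the algebra of operators supported in $X\subset\Lambda$, and $\E_{x,r}$ for the normalized partial trace over the complement of the closed ball $B(x,r)$. The tail of an operator $A$ is
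$$\tl_{x,r}(A):=\norm{A-\E_{x,r}A}.$$
An \emph{interaction} is a family $\Phi=(\Phi_x)_{x\in\Lambda}$ of self-adjoint operators, and the same letter denotes the sum $\sum_x\Phi_x$. We consider interactions $H(s)$, $s\in[0,1]$, under the following conditions.

\medskip
\textbf{Assumption (V):} $|B(x,r)|\le V(r):=c_0(1+r)^\nu$ for all $x,r$, where $c_0\ge1$ and $\nu\ge1$ is an integer.

\medskip
\textbf{Assumption (L):} $\norm{H_x(s)}\le f(0)$ and $\tl_{x,r}(H_x(s))\le f(r)$, where $f$ is non-increasing and decays faster than any power.

\medskip
\textbf{Assumption (G):} $H(s)$ has a spectral projection $P(s)$ \emph{with gap $\ga>0$}, which means that the spectra of $H(s)$ on the range and on the kernel of $P(s)$ are at distance at least $\ga$. The map $s\mapsto P(s)$ is continuous.

\medskip
\textbf{Assumption (C):} $\norm{H_x(s)-H_x(s')}\le\varpi(|s-s'|)$ for all $x,s,s'$, where $\varpi$ is non-decreasing and tends to $0$ at $0$.

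\medskip
\noindent\textbf{Application:} Let $\Phi(X,s)\in\cA_X$ be a translation-invariant, finite-range interaction on $\Z^\nu$ in the usual sense, continuous in $s$. For a finite $\Lambda\subset\Z^\nu$, set
\begin{equation}\label{anchor}
H_x(s):=\sum_{X:\ x\in X\subset\Lambda}|X|^{-1}\Phi(X,s).
\end{equation}
Then (V), (L) and (C) hold uniformly in $\Lambda$, and the same is true on tori. Assumption (G) holds if, for some integer $M$ independent of $s$, the $M$ lowest eigenvalues of $H(s)$ are separated from the others by $\ga$. The number $M$ may depend on $\Lambda$.

\subsection{Weighted norms}
Since $\E_{x,r}$ is an average over the unitaries $D$ supported outside $B(x,r)$, we have
\begin{equation}\label{tail}
\tl_{x,r}(A)\le\sup_D\norm{[A,D]},\qquad \tl_{x,r}(A)\le2\norm{A-A'}\quad\text{for all }A'\in\cA_{B(x,r)}.
\end{equation}
As in \cite{KS}, we measure locality with the family of norms ($k\ge0$)
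$$\norm{A}_{x,k}:=\norm A+\sup_{r\ge0}\,(1+r)^k\,\tl_{x,r}(A),\qquad\norm\Phi_k:=\max_x\norm{\Phi_x}_{x,k}.$$
The maps $\E_{x,r}$ are contractions for $\norm\cdot_{x,k}$, and $\tl_{x,r}(A)\le2\norm A$ gives
\begin{equation}\label{interp}
\norm A_{x,k}\le3\norm A^{1-\vartheta}\norm A_{x,k/\vartheta}^{\vartheta}\qquad(0<\vartheta<1).
\end{equation}

\begin{definition}
A \emph{generator} is a piecewise continuous map $Z$ from an interval $[0,T]$ to the interactions. We set $|Z|_k:=\int_0^T\norm{Z(u)}_k\,du$ and $\bar Z:=\int_0^TZ(u)\,du$. The \emph{flow} of $Z$ is the unitary $U=U(T)$, where $U'(u)=iZ(u)U(u)$ and $U(0)=1$. A generator on $[0,1]$ is \emph{flat} if it is smooth and vanishes, with all its derivatives, at $0$ and $1$.
\end{definition}

Products and inverses of flows are flows, obtained by concatenating or reversing generators. The following estimates are of a standard kind, and they are proved in Appendix B.

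\begin{proposition}\label{prop:LR}
Assume (V). For every $k$ there are $k'$ and $C$, depending only on $k,c_0,\nu$, such that for every interaction $\Phi$ and every generator $Z$ with flow $U$,
\begin{align}
\norm{[\Phi_y,A]}_{x,k}&\le C(1+d(x,y))^{-\nu-1}\norm\Phi_{k+\nu+1}\norm A_{x,k+\nu+1},\label{LRa}\\
\tl_{x,r+\ell}(UAU^*)&\le C(1+|Z|_{k'})^{k'}(1+r)^{2\nu+1}(1+\ell)^{-k}\norm A\quad\text{if }A\in\cA_{B(x,r)},\label{LRb}\\
\norm{UAU^*}_{x,k}&\le C(1+|Z|_{k'})^{k'}\norm A_{x,k'}.\label{LRc}
\end{align}
If $Z_y(u)\in\cA_{B(y,R)}$ and $\norm{Z_y(u)}\le\kappa$ for all $y,u$, then for $A\in\cA_{B(x,r)}$ and every integer $p\ge1$,
\begin{equation}\label{LRd}
\tl_{x,r+2pR}(UAU^*)\le2V(r+R)\,\frac{(2\kappa TV(2R))^p}{p!}\,\norm A.
\end{equation}
\end{proposition}

\noindent\textbf{Notation.} For an operator $A$ attached to a site $x$, we write $A=O(\delta)$ if $\norm A_{x,k}\le C_k\delta$ for every $k$. For an interaction or a generator, $O(\delta)$ refers in the same way to the norms $\norm\cdot_k$ or $|\cdot|_k$.

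\smallskip

By (V), $\sum_y(1+d(x,y))^{-\nu-1}\le C$. Hence (\ref{LRa}) shows that $[\Phi,A]=O(\delta\delta')$ whenever $\Phi=O(\delta)$ and $A=O(\delta')$. If $Z=O(\delta)$ with $\delta\le1$, then (\ref{LRc}) and the identity $U(u)AU(u)^*-A=\int_0^ui[Z(u'),U(u')AU(u')^*]\,du'$, used once or twice, give
\begin{equation}\label{taylor}
UAU^*=A+O(\delta\delta'),\qquad UAU^*=A+i[\bar Z,A]+O(\delta^2\delta').
\end{equation}

\subsection{Spectral filters}
We fix a real even function $\theta\in C_c^\infty((-\ga/2,\ga/2))$ such that $\sum_{j\in\Z}\theta(\omega-j\ga/2)=1$, and we write $\theta(\omega)=\int w(t)e^{i\omega t}dt$. By taking for $\theta$ the convolution of the indicator of $[-\ga/4,\ga/4]$ with a Gevrey bump, we can ensure that $|w(t)|\le Ce^{-c\sqrt{|t|}}$. Note that $\theta(0)=1$. Let $v(t):=\operatorname{sgn}(t)\int_{|t|}^\infty w$. With $\tau^H_t(A):=e^{itH}Ae^{-itH}$, we define
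$$F^H_j(A):=\int_\R w(t)e^{-ij\ga t/2}\tau^H_t(A)\,dt,\qquad I^H(A):=\int_\R v(t)\,\tau_t^H(A)\,dt.$$
The maps $F^H_0$ and $I^H$ are the usual filters of \cite{H04,BMNS}. If $\Pi_\lambda$ are the eigenprojections of $H$, then
\begin{equation}\label{mult}
\Pi_\lambda F_j^H(A)\Pi_\mu=\theta(\lambda-\mu-j\ga/2)\,\Pi_\lambda A\Pi_\mu.
\end{equation}

\begin{lemma}\label{lem:filter}
Let $H$ satisfy (L) and let $P$ be a spectral projection of $H$ with gap $\ga$.
\begin{itemize}
\item[(a)] $\sum_jF_j^H(A)=A$, $F_j^H(A)^*=F^H_{-j}(A^*)$, $F_0^H(H)=H$ and $I^H(i[A,H])=A-F_0^H(A)$.
\item[(b)] $F^H_0(A)$ commutes with $P$. The maps $F_j^H$ and $I^H$ commute with $A\mapsto[A,P]$.
\item[(c)] If $A=O(\delta)$, then $I^H(A)=O(\delta)$ and $F^H_j(A)=O(\delta(1+|j|)^{-q})$ for every fixed $q$.
\end{itemize}
\end{lemma}

\begin{proof}
The last identity in (a) is an integration by parts, since $v'=\delta_0-w$. The rest of (a) and (b) follows from (\ref{mult}) and $\tau_t^H(P)=P$. For (c), the norms of $\tau^H_t(A)$ and of its $t$-derivatives grow polynomially in $t$, by (\ref{LRa}) and (\ref{LRc}). The decay in $j$ comes from $q$ integrations by parts.
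\end{proof}

\subsection{Main results}

\begin{theorem}\label{thm:main}
Under Assumptions (V), (L), (G) and (C), there are flat generators $Z^s$, continuous in $s\in[0,1]$ and with $Z^0=0$, whose flows $U^s$ satisfy
\begin{equation}\label{main}
P(s)=U^sP(0)(U^s)^*,\qquad\sup_{s,u}\norm{\partial_u^jZ^s(u)}_k\le C_{j,k}\quad\text{for all }j,k.
\end{equation}
The constants $C_{j,k}$ depend only on $j,k$, the data and $\varpi$. Moreover:
\begin{itemize}
\item[(a)] There is $\ep_*>0$, depending only on the data, with the following property. If $\norm{H_x(s)-H_x(0)}\le\ep\le\ep_*$ for all $x,s$, then one can take the bound in (\ref{main}) of the form $C_{j,k}\,\ep^{1/2}$ with $C_{j,k}$ independent of $\varpi$, and $Z^s$ determined by $\ep$, $H(0)$ and $H(s)$.
\item[(b)] If $f(r)\le Ce^{-r^a}$ for some $a>0$, then $\tl_{x,r}(Z^s_x(u))\le C'e^{-r^{a'}}$ for some $a'>0$ and $C'$ depending only on the data and $\varpi$.
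\item[(c)] Let $\Theta$ be a unitary or antiunitary operator and $\pi$ an isometry of $\Lambda$, such that $\Theta\cA_X\Theta^{-1}=\cA_{\pi(X)}$ and $\Theta H_x(s)\Theta^{-1}=H_{\pi(x)}(s)$ for all $X,x,s$. Then $\Theta\, iZ^s_x(u)\,\Theta^{-1}=iZ^s_{\pi(x)}(u)$.
\end{itemize}
\end{theorem}

For the second result, let $\Gamma$ be a countable metric space satisfying (V), with quasi-local algebra $\cA$. Let $\Lambda_m\subset\Gamma$ be finite sets such that every site belongs to $\Lambda_m$ for $m$ large. Given projections $P^m(s)\in\cA_{\Lambda_m}$, we denote by $\cS(s)$ the set of weak-$*$ limit points of sequences of states $\omega_m$ on $\cA$ with $\omega_m(P^m(s))=1$.

\begin{theorem}\label{thm:limit}
Let $H^m(s)$ be paths on $\Lambda_m$, with projections $P^m(s)$, which satisfy (L), (G) and (C) with the same $f,\ga,\varpi$. Suppose that $H^m_x(s)$ converges in norm as $m\to\infty$, for all $x,s$. Then there is a strongly continuous family $(\alpha_s)_{s\in[0,1]}$ of automorphisms of $\cA$ such that $\alpha_0=\mathrm{id}$ and
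$$\cS(s)=\{\omega\circ\alpha_s:\ \omega\in\cS(0)\}.$$
Each $\alpha_s$ is generated by a time-dependent interaction on $\Gamma$ which obeys the bounds of Theorem \ref{thm:main}.
\end{theorem}

\begin{theorem}\label{thm:smooth}
Under the assumptions of Theorem \ref{thm:main}, suppose that $P(0)$ and $P(1)$ correspond to the bottom of the spectrum. Then there is a smooth path of interactions $\tilde H(u)$ from $H(0)$ to $H(1)$ such that
$$\sup_u\norm{\partial_u^j\tilde H(u)}_k\le C_{j,k}\quad\text{for all }j,k,$$
with constants depending only on $j,k$, the data and $\varpi$. This path satisfies (G) with the same $\ga$, for bottom projections $\tilde P(u)$ going from $P(0)$ to $P(1)$. The width of the spectrum of $\tilde H(u)$ on the range of $\tilde P(u)$ is at most the larger of its values at $u=0$ and $u=1$. The path has the symmetries described in Theorem \ref{thm:main}(c), and in the setting of Theorem \ref{thm:limit} its terms converge as $m\to\infty$.
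\end{theorem}

In particular, any quantity attached to $\cS(s)$ which is invariant under (symmetric) almost local flows is constant along (symmetric) continuous gapped paths. Here is a concrete instance. For a fixed spin dimension, let $\cH_k$ be the class of translation-invariant parent Hamiltonians of matrix product states of bond dimension $k$ with primitive transfer map, as defined in \cite[Section 2]{BO}. Two Hamiltonians are \emph{$C^1$-equivalent} in the sense of \cite{BO} if they are joined by a continuous, piecewise $C^1$ path of positive translation-invariant interactions of bounded range, whose restrictions to long intervals have a uniform gap above the lowest eigenvalue. We call them \emph{$C^0$-equivalent} if the definition of \cite{BO} holds with all regularity requirements weakened to continuity.

\begin{corollary}\label{cor:BO}
Two Hamiltonians $H\in\cH_k$ and $H'\in\cH_{k'}$ are $C^0$-equivalent if and only if $k=k'$.
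\end{corollary}

\subsection{Scope of the results}
Assumption (C) serves only to cut the path into a volume-independent number of pieces of oscillation at most $\ep_*$. Some uniformity of this kind is needed. For instance, on a sphere one can pass from a trivial Hamiltonian to the toric code without closing the gap, by growing a bubble (see \cite{AWH}).

The continuity argument takes place in finite volume. We therefore make no claim for paths which are only known to be gapped in the infinite-volume sense of \cite{MO,Ku}, and we do not treat the smoothing of families with several parameters. When $H(s)$ has finite range, the path of Theorem \ref{thm:smooth} is almost local, but it need not have finite range. Finally, the exponent $a'$ of Theorem \ref{thm:main}(b) is not optimized, whereas \cite{BMNS} obtains an almost exponential decay for differentiable paths.

\section{Construction of the flow}\label{sec:transport}

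We prove Theorem \ref{thm:main} in this section. Until Subsection \ref{subsec:conclusion}, $G$ and $H$ are two fixed interactions satisfying (L), with spectral projections $Q$ and $P$ of gap $\ga$.

\subsection{The scheme}
We first select the ranges at which operators will be truncated.

\begin{lemma}\label{lem:rho}
There is a non-increasing function $\rho:(0,1/2]\to[1,\infty)$, depending only on the data, such that $\rho(\eta)\le C_a\eta^{-a}$ for every $a>0$, and
\begin{equation}\label{rho}
\tl_{x,\rho(\eta)}(H_x)\le\eta^6,\qquad\tl_{x,r+\rho(\eta)}(\mathcal TA)\le\eta^6\norm A
\end{equation}
whenever $H$ satisfies (L), $\mathcal T$ is $I^H$ or one of the $F_j^H$, $r\le1/\eta$ and $A\in\cA_{B(x,r)}$. If $f$ decays as a stretched exponential, one can take $\rho(\eta)\le C(\log1/\eta)^C$.
\end{lemma}

\begin{proof}
Integrating (\ref{LRb}) against $|w|$ or $|v|$ gives $\tl_{x,r+\ell}(\mathcal TA)\le C_k\eta^{-2\nu-1}\ell^{-k}\norm A$ for all $k,\ell\ge1$. We may assume that $C_k\ge1$ and $f(\ell)\le C_k\ell^{-k}$. Then $\rho(\eta):=1+\inf_k(C_k\eta^{-2\nu-7})^{1/k}$ is suitable. In the stretched exponential case, we use Remark \ref{rk:stretched} for $|t|\le\ell^{1/4}$ and the decay of $w,v$ for $|t|>\ell^{1/4}$. This replaces $C_k\ell^{-k}$ with $Ce^{-\ell^{a}}$ for some $a>0$.
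\end{proof}

Set $p_i:=\lceil2(\nu+7)(3/2)^i\rceil$ and fix $L\ge2$ such that $\sum_{i\ge1}p_iL^{-i}\le1/8$. Given $\eta_0\in(0,1/2]$, define
$$\eta_{n+1}:=\eta_n^{3/2},\qquad J_n:=\lfloor\eta_n^{-0.1}\rfloor,\qquad\beta_n:=\norm w_{L^1}\eta_n,\qquad R_n:=8L^n\rho(\eta_n).$$
Since $(3/2)^n\log2\le\log(1/\eta_n)$ and $\rho$ is non-increasing, we have
\begin{equation}\label{Rn}
R_n\le C(\log1/\eta_n)^C\rho(\eta_n)\le C_a\eta_n^{-a}\quad(a>0),\qquad2\sum_{l<n}p_{n-l}R_l\le R_n/4.
\end{equation}
Here and below, \emph{the constants do not depend on $n$ or $\eta_0$}.

Following \cite{H06,Ki}, we rewrite the two Hamiltonians in terms of
$$h_x:=F_0^H(H_x),\qquad g_x:=F_0^G(G_x).$$
By Lemma \ref{lem:filter}, these operators are $O(1)$, $\sum_xh_x=H$, $[h_x,P]=0$ and $[g_x,Q]=0$. Let $\vp_\beta$ be the truncation of Appendix A. Starting from $W_0:=1$, we define
\begin{equation}\label{scheme}
\begin{gathered}
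c_{n,x}:=W_n^*h_xW_n-g_x,\qquad b_{n,x}:=W_n\Big(\sum_{|j|\le J_n}\vp_{\beta_n}\big(F_j^G(c_{n,x})\big)\Big)W_n^*,\\
K_{n,x}:=\E_{x,R_n}I^H(b_{n,x}),\qquad W_{n+1}:=e^{iK_n}W_n.
\end{gathered}
\end{equation}
The operators $c_{n,x}$, $b_{n,x}$ and $K_{n,x}$ are self-adjoint, by Lemmas \ref{lem:filter}(a) and \ref{lem:clip-basic}. They depend continuously on $(G,H)$, and they vanish when $G=H$. The error at step $n$ is measured by
$$Q_n:=W_nQW_n^*,\qquad m_n:=\max_x\norm{[h_x,Q_n]}.$$

\subsection{Preliminary estimates}
The first estimates hold whether or not the scheme approaches $P$.

\begin{lemma}\label{lem:size}
If $\eta_0$ is small enough in terms of the data, then for all $n$ and $x$,
$$K_n=O(\eta_n^{0.8}),\qquad c_{n,x}=O(1),\qquad b_{n,x}=O(\eta_n^{0.8}),\qquad I^H(b_{n,x})=K_{n,x}+O(\eta_n^2).$$
\end{lemma}

\begin{proof}
Since $\norm{\vp_\beta(a)}\le2\beta$ for every $a$, we have
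\begin{equation}\label{opnorm}
\norm{b_{n,x}}+\norm{K_{n,x}}\le C(2J_n+1)\beta_n\le C\eta_n^{0.9}.
\end{equation}
As $K_{n,x}$ is supported in $B(x,R_n)$, (\ref{Rn}) yields $K_n=O(\eta_n^{0.8})$. Thus $W_n$ is the flow of a generator which is $O(1)$, and $c_{n,x}=O(1)$ by (\ref{LRc}). Lemmas \ref{lem:filter}(c) and \ref{lem:clip-basic} give $b_{n,x}=O(1)$. Together with (\ref{opnorm}) and (\ref{interp}), this proves $b_{n,x}=O(\eta_n^{0.8})$.

The difference $I^H(b_{n,x})-K_{n,x}$ is $O(1)$. By (\ref{interp}), it remains to show that its operator norm is at most $C\eta_n^5$. We take $\eta_0$ so small that, for all $l$,
$$R_l\le1/\eta_l\qquad\text{and}\qquad2V(2R_l)\max_y\norm{K_{l,y}}\le\eta_l^{1/2}.$$
Let $l<n$, $r\le1/\eta_n$ and $A\in\cA_{B(x,r)}$. By (\ref{LRd}) with $p=p_{n-l}$, the tail of $e^{\pm iK_l}Ae^{\mp iK_l}$ at radius $r+2p_{n-l}R_l$ is at most
$$2V(2/\eta_n)\,\eta_l^{p_{n-l}/2}\norm A\le C\eta_n^{7}\norm A.$$
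Let us say that an operator of norm at most $C$ is \emph{$r$-local} if it is within $C\eta_n^6$ of $\cA_{B(x,r)}$. Applying the last bound to the $n\le C/\eta_n$ factors of $W_n$, and using (\ref{Rn}), we see that conjugation by $W_n$ or $W_n^*$ turns an $r$-local operator into an $(r+R_n/4)$-local one, provided $r+R_n/4\le R_n$. By (\ref{rho}), a filter adds $\rho:=\rho(\eta_n)$ to the radius. By Lemma \ref{lem:clip-basic}, $\vp_{\beta_n}$ adds nothing.

Now $G_x$ and $H_x$ are $\rho$-local, so $g_x$ and $h_x$ are $2\rho$-local and $c_{n,x}$ is $(2\rho+R_n/4)$-local. Each of the $2J_n+1$ terms of $I^H(b_{n,x})$ is then $(4\rho+R_n/2)$-local, uniformly in $j$. Since $4\rho+R_n/2\le R_n$, we get $\tl_{x,R_n}(I^H(b_{n,x}))\le CJ_n\eta_n^6\le C\eta_n^5$.
\end{proof}

The next lemma is the Newton step. The unitary $U$ in its statement plays no part in the definition of the scheme.

\begin{lemma}\label{lem:newton}
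Let $\eta_0$ be as in Lemma \ref{lem:size}. Suppose that $m_n\le\eta_n$ and that $P=UQ_nU^*$, where $U$ is the flow of a generator $Z=O(\eta_n^{0.8})$. Then $m_{n+1}\le C\eta_n^{1.6}$.
\end{lemma}

\begin{proof}
We set $\delta:=\eta_n^{0.8}$ and drop the index $n$ from $b,c,K$. By (\ref{mult}), the operator $a_j:=F_j^G(c_x)$ has its $G$-frequencies in an open interval of length $\ga$. Furthermore,
$$\norm{[a_j,Q]}\le\norm w_{L^1}\norm{[c_x,Q]}=\norm w_{L^1}\norm{[h_x,Q_n]}\le\beta_n.$$
Proposition \ref{prop:clip} shows that $a_j-\vp_{\beta_n}(a_j)$ commutes with $Q$. We sum over $|j|\le J_n$ and use $\sum_{j\in\Z}a_j=c_x$ and $[g_x,Q]=0$. After conjugation by $W_n$, this gives
$$[h_x-b_x-r_x,Q_n]=0,\qquad\text{where }r_x:=W_n\Big(\sum_{|j|>J_n}a_j\Big)W_n^*.$$
By Lemma \ref{lem:filter}(c) with $q=21$, we have $r_x=O(\eta_n^2)$.

Let us write $A\equiv A'$ when $A-A'$ commutes with $P$. We have just shown that $U(h_x-b_x-r_x)U^*\equiv0$. Since $h_x\equiv0$ and $b_x=O(\delta)$, the expansions (\ref{taylor}) yield
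$$i[\bar Z,h_x]-b_x+e_x\equiv0,\qquad\text{with }e_x=O(\delta^2).$$
Summing over $x$, we get $i[\bar Z,H]-\sum_xb_x+\sum_xe_x\equiv0$. We now apply $I^H$. By Lemma \ref{lem:filter}, this map preserves the relation $\equiv$, and $I^H(i[\bar Z,H])\equiv\bar Z$. Therefore
\begin{equation}\label{key}
\bar Z-K+Y\equiv0,\qquad\text{where }Y_x:=I^H(e_x)+K_x-I^H(b_x).
\end{equation}
By Lemmas \ref{lem:filter}(c) and \ref{lem:size}, $Y=O(\delta^2)$.

Finally, $\hat U:=Ue^{-iK}$ is the flow of a generator of size $O(\delta)$ with integral $\bar Z-K$, and $Q_{n+1}=\hat U^*P\hat U$. By (\ref{taylor}),
$$\hat Uh_x\hat U^*=h_x+i[\bar Z-K,h_x]+O(\delta^2)=h_x+i[\bar Z-K+Y,h_x]+O(\delta^2).$$
The first two terms on the right commute with $P$, by (\ref{key}). Hence $\norm{[h_x,Q_{n+1}]}=\norm{[\hat Uh_x\hat U^*,P]}\le C\delta^2$.
\end{proof}

\subsection{Convergence of the scheme}\label{subsec:conclusion}
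We will use two elementary facts about orthogonal projections $P,Q$ such that $\norm{P-Q}\le1/2$:
\begin{gather}
P=e^{iS}Qe^{-iS}\quad\text{for some }S=S^*\text{ with }\norm S\le C\norm{P-Q},\label{rot}\\
\norm{P-Q}\le2\norm{[P,Q]}.\label{sin}
\end{gather}
For (\ref{rot}), take for $e^{iS}$ the unitary part of $PQ+(1-P)(1-Q)=1+(2P-1)(Q-P)$. For (\ref{sin}), note that $[P,Q]=(P-Q)(P+Q-1)$ and $(P+Q-1)^2=1-(P-Q)^2$.

\begin{proposition}\label{prop:conv}
There is $\ep_*>0$, depending only on the data, such that the following holds for $0<\ep\le\ep_*$. Let $H(s)$ be a continuous path which satisfies (L), (G) and $\norm{H_x(s)-H_x(0)}\le\ep$ for all $x,s$. Run the scheme (\ref{scheme}) with $G=H(0)$, $H=H(s)$, $Q=P(0)$ and $\eta_0=\ep^{0.8}$. Then $Q_n(s)\to P(s)$ for every $s$.
\end{proposition}

\begin{proof}
We first check that $m_0\le\eta_0$ for every $s$. By (\ref{interp}), $H-G=O(\ep^{0.9})$. Duhamel's formula reads
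$$\tau_t^H(G_x)-\tau^G_t(G_x)=\int_0^t\tau^H_{t-u}\big(i[H-G,\tau_u^G(G_x)]\big)\,du.$$
With (\ref{LRa}) and (\ref{LRc}), it gives $\norm{h_x-g_x}\le C\ep^{0.9}$. Thus $m_0\le2\max_x\norm{h_x-g_x}\le\eta_0$ if $\ep_*$ is small.

Now fix $N$ large enough, depending on $\Lambda$, so that
$$\log(1/\eta_N)\ge\operatorname{diam}\Lambda,\qquad\eta_N^{0.9}\le1/2,\qquad8\norm v_{L^1}|\Lambda|\,\eta_N^{0.1}\le1.$$
Set $\Delta(s):=\norm{Q_N(s)-P(s)}$. We claim that
\begin{equation}\label{boot}
\Delta(s)\le\eta_N^{0.9}\quad\Longrightarrow\quad\Delta(s)\le\tfrac12\eta_N^{0.9}.
\end{equation}
Assume the left-hand side and omit $s$. By (\ref{rot}), $P=e^{iS}Q_Ne^{-iS}$ with $\norm S\le C\eta_N^{0.9}$. We regard $S$ as an interaction with a single non-zero term. Then
$$\norm S_k\le C(1+\operatorname{diam}\Lambda)^k\eta_N^{0.9}\le C_k\eta_N^{0.8},$$
and $C_k$ is independent of $\Lambda$ by the choice of $N$. For every $n<N$, we have
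$$P=UQ_nU^*\qquad\text{with }U:=e^{iS}e^{iK_{N-1}}\cdots e^{iK_n}.$$
Since $\sum_{l\ge n}\eta_l^{0.8}\le C\eta_n^{0.8}$, Lemma \ref{lem:size} shows that $U$ is the flow of a generator of size $O(\eta_n^{0.8})$, with constants depending only on the data. By Lemma \ref{lem:newton}, the bound $m_n\le\eta_n$ then implies $m_{n+1}\le C\eta_n^{1.6}$, and this is at most $\eta_{n+1}$ if $\ep_*$ is small. By induction, $m_N\le\eta_N$.

It follows that $\norm{[H,Q_N]}\le|\Lambda|\eta_N$. By Lemma \ref{lem:filter}, $Q_N-I^H(i[Q_N,H])$ commutes with $P$. Hence (\ref{sin}) gives
$$\Delta\le2\norm{[P,Q_N]}\le4\norm v_{L^1}|\Lambda|\,\eta_N\le\tfrac12\eta_N^{0.9},$$
which proves (\ref{boot}).

The function $\Delta$ is continuous. It vanishes at $s=0$, because all the $K_n$ vanish when $G=H$. By (\ref{boot}) and the intermediate value theorem, $\Delta(s)\le\frac12\eta_N^{0.9}$ for all $s$. This holds for every large $N$, and the proposition follows.
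\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We begin with the situation of (a). Let $\zeta\in C_c^\infty((0,1))$ have integral $1$. With the notation of Proposition \ref{prop:conv}, set
\begin{equation}\label{Z}
Z^s(u):=\sum_{n\ge0}2^{n+1}\zeta\big(2^{n+1}(u-1+2^{-n})\big)\,K_n(s).
\end{equation}
The $n$-th term is supported in $(1-2^{-n},1-2^{-n-1})$, and its $j$-th derivative is bounded in $\norm\cdot_k$ by
$$C_{j,k}\,2^{n(j+1)}\eta_n^{0.8}\le C'_{j,k}\,\eta_n^{0.7}\le C'_{j,k}\,\ep^{1/2}.$$
So $Z^s$ is a flat generator with the required bounds. It is continuous in $s$, and $Z^0=0$. Its flow is $\lim_nW_n(s)$, which conjugates $P(0)$ to $P(s)$ by Proposition \ref{prop:conv}.

In the general case, choose an integer $M$ with $\varpi(1/M)\le\ep_*$ and put $s_i:=\min(s,i/M)$. For $i=1,\dots,M$, form the generator (\ref{Z}) associated with the pair $(H(s_{i-1}),H(s_i))$ and with $\ep=\ep_*$. Its flow conjugates $P(s_{i-1})$ to $P(s_i)$. Running these $M$ generators one after the other, at speed $M$, we obtain (\ref{main}).

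In the case (b), Lemma \ref{lem:rho} and (\ref{Rn}) give $R_n\le C(\log1/\eta_n)^C$. The $n$-th term of (\ref{Z}) contributes to the tail at radius $r$ only if $R_n>r$, which forces $\eta_n\le\exp(-(r/C)^{1/C})$. Its size is at most $C\eta_n^{0.7}$, and (b) follows.

For (c), observe that conjugation by $\Theta$ commutes with $\vp_\beta$ and, by (\ref{mult}), with $F_j^G$ and $F_j^H$. It also exchanges $\E_{x,r}$ and $\E_{\pi(x),r}$. The multiplier of $I^H$ is $i(1-\theta(\omega))/\omega$, so conjugation by $\Theta$ commutes with $iI^H$, whether $\Theta$ is unitary or antiunitary. By induction on $n$, $\Theta$ commutes with $W_n$ and $\Theta\,iK_{n,x}\Theta^{-1}=iK_{n,\pi(x)}$.
\end{proof}

\section{The thermodynamic limit}\label{sec:limit}

We now place ourselves in the setting of Theorem \ref{thm:limit}. All operators are viewed in $\cA$, and the terms attached to sites outside $\Lambda_m$ are set equal to $0$. We say that $A^m\in\cA_{\Lambda_m}$ \emph{converges at $x$} if it converges in norm and $\sup_m\norm{A^m}_{x,k}<\infty$ for every $k$. We say that generators $Z^m$ on a fixed interval \emph{converge} if each $Z^m_y(u)$ converges in norm and $\sup_{m,u}\norm{Z^m(u)}_k<\infty$ for every $k$.

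\begin{lemma}\label{lem:cv}
If the generators $Z^m$ converge and $A^m$ converges at $x$, then $U_mA^mU_m^*$ and $U_m^*A^mU_m$ converge at $x$. The limits depend only on the limits of $A^m$ and of the $Z^m_y(u)$.
\end{lemma}

\begin{proof}
The bounds on the norms follow from (\ref{LRc}). By Duhamel's formula in the volume $\Lambda_m\cup\Lambda_l$, the norm of $U_mA^mU_m^*-U_lA^lU_l^*$ is at most
$$\norm{A^m-A^l}+\int_0^T\sum_y\norm{[Z^m_y(u)-Z^l_y(u),\,U_l(u)A^lU_l(u)^*]}\,du.$$
Each summand tends to $0$ as $m,l\to\infty$, and it is bounded by $C(1+d(x,y))^{-\nu-1}$ in view of (\ref{LRa}) and (\ref{LRc}). So the sequence is Cauchy. Reversing the generators treats $U_m^*A^mU_m$. The last assertion follows by interleaving two sequences.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
The parameters $M,\eta_n,J_n,\beta_n,R_n$ of Section \ref{sec:transport} do not depend on $m$. By Lemma \ref{lem:cv} and dominated convergence in $t$, the filters associated with $H^m(s)$ preserve convergence at $x$. So do $\vp_\beta$ and $\E_{x,r}$. By induction on $n$ in (\ref{scheme}), each $K^m_{n,x}$ converges at $x$. Hence the generators $Z^{m,s}$ of Theorem \ref{thm:main} converge, and their limit $Z^s$ obeys the same bounds.

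Set $\alpha^m_s(A):=(U^{m,s})^*AU^{m,s}$. By Lemma \ref{lem:cv}, $\alpha_s^m$ and its inverse converge on local operators, hence on $\cA$. The limit $\alpha_s$ is thus an automorphism. By the last assertion of the lemma, it is also the limit of the flows of the finite-volume restrictions of $Z^s$, that is, the automorphism generated by $Z^s$.

If $\sigma_m\to s$, then $H_x^m(\sigma_m)$ and $H_x^m(s)$ have the same limit, by (C). The same argument therefore gives $\alpha^m_{\sigma_m}(A)\to\alpha_s(A)$. As this holds for every such sequence, $s\mapsto\alpha_s(A)$ is continuous.

Finally, (\ref{main}) shows that $\omega_m(P^m(0))=1$ if and only if $(\omega_m\circ\alpha_s^m)(P^m(s))=1$. If $\omega_m\to\omega$ along a subsequence, then $\omega_m\circ\alpha^m_s\to\omega\circ\alpha_s$ along the same subsequence. This proves that $\cS(0)\circ\alpha_s\subset\cS(s)$. The inverse automorphisms give the other inclusion.
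\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:BO}]
We use two results from \cite[Section 2]{BO}. First, any two elements of $\cH_k$ are $C^1$-equivalent, which gives the ``if'' part. Second, for $H\in\cH_k$, the limit points of the ground states on $[0,m]$ form a set affinely isomorphic to the state space of the $k\times k$ matrices, which has dimension $k^2-1$. If $H$ and $H'$ are $C^0$-equivalent, Theorem \ref{thm:limit} applies with $\Gamma=\Z\cap[0,\infty)$, $\Lambda_m=\Z\cap[0,m]$ and the terms (\ref{anchor}). It provides an affine bijection between the two sets, so $k=k'$.
\end{proof}

\section{Smoothing of the path}\label{sec:smooth}

The passage from a flow to a gapped path is a known argument (see \cite{Na} for an infinite-volume version), which we combine with a convex interpolation.

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Let $Z:=Z^1$ be the generator of Theorem \ref{thm:main}, and let $U(\cdot)$ be the associated family of unitaries. For $u\in[0,1/2]$, set
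$$\tilde H_x(u):=U(2u)H_x(0)U(2u)^*,\qquad\tilde P(u):=U(2u)P(0)U(2u)^*.$$
The spectrum is constant along this part of the path. The derivatives of $\tilde H_x$ are finite sums of iterated commutators of $\tilde H_x(u)$ with derivatives of $Z$. They are bounded in every norm by (\ref{LRa}) and (\ref{LRc}), and they vanish at $u=1/2$ because $Z$ is flat.

Both $\tilde H(1/2)$ and $H(1)$ have $P(1)$ as a bottom spectral projection with gap $\ga$. For $u\in[1/2,1]$, set
$$\tilde H(u):=(1-\sigma(u))\tilde H(1/2)+\sigma(u)H(1),\qquad\tilde P(u):=P(1),$$
where $\sigma$ increases smoothly from $0$ to $1$ and all its derivatives vanish at $u=1/2$. The operator $\tilde H(u)$ commutes with $P(1)$. Its largest eigenvalue on the range of $P(1)$ is a convex function of $\sigma$, while its smallest eigenvalues on the range and on the kernel are concave. This gives the statements on the gap and on the width. The symmetries come from Theorem \ref{thm:main}(c), and the convergence of the terms from Lemma \ref{lem:cv}.
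\end{proof}

\section{Appendix A: a nonlinear truncation}

Fix $\chi\in C_c^\infty((-1,4))$ with $0\le\chi\le1$ and $\chi=1$ on $[0,1]$. For $\beta>0$ and any operator $a$, we define
$$\vp_\beta(a):=a\,\chi(a^*a/\beta^2).$$

\begin{lemma}\label{lem:clip-basic}
The map $\vp_\beta$ sends each $\cA_X$ to itself. It satisfies $\vp_\beta(a^*)=\vp_\beta(a)^*$, and
$$\norm{\vp_\beta(a)}\le2\beta,\qquad\norm{\vp_\beta(a)-\vp_\beta(a')}\le C\norm{a-a'},\qquad\norm{\vp_\beta(a)}_{x,k}\le C\norm a_{x,k},$$
where $C$ depends only on $\chi$.
\end{lemma}

\begin{proof}
The first three properties follow from the functional calculus. For the Lipschitz bound, scaling reduces the matter to $\beta=1$. Let $\psi(y):=y\chi(y^2)$. Then $\vp_1(a)$ is the lower left entry of $\psi(\tilde a)$, where $\tilde a:=\left(\begin{smallmatrix}0&a^*\\a&0\end{smallmatrix}\right)$. Writing $\psi(y)=\int\hat\psi(t)e^{ity}dt$, we get $\norm{\psi(\tilde a)-\psi(\tilde a')}\le\norm{a-a'}\int|t\hat\psi(t)|\,dt$. The last bound follows by taking $a'=0$ and $a'=\E_{x,r}a$, and using (\ref{tail}).
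\end{proof}

The point of the truncation is that, on a narrow band of frequencies, it leaves small off-diagonal blocks unchanged.

\begin{proposition}\label{prop:clip}
Let $G$ be a self-adjoint matrix with eigenprojections $\Pi_\lambda$, and let $Q$ be a spectral projection of $G$ with gap $\ga$. Suppose that $\Pi_\lambda a\Pi_\mu=0$ unless $\lambda-\mu$ lies in a given open interval of length $\ga$. If $\norm{[a,Q]}\le\beta$, then $[\vp_\beta(a),Q]=[a,Q]$.
\end{proposition}

\begin{proof}
If $S$ commutes with $G$, then $a^*Sa$ and $aSa^*$ only connect eigenvalues of $G$ at distance less than $\ga$. They therefore commute with $Q$. In particular, $a^*a$ and $aQa^*$ commute with $Q$. Set $Q^\perp:=1-Q$ and $c:=Q^\perp aQ$, so that $\norm c\le\beta$. Then
$$c\,a^*a=Q^\perp(aQa^*)\,aQ=Q^\perp(aQa^*)Q^\perp aQ=cc^*c.$$
By iteration, $c\,(a^*a)^l=(cc^*)^lc$ for every $l$. Consequently,
$$Q^\perp\vp_\beta(a)Q=c\,\chi(a^*a/\beta^2)=\chi(cc^*/\beta^2)\,c=c.$$
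Exchanging $Q$ and $Q^\perp$, we obtain $Q\vp_\beta(a)Q^\perp=QaQ^\perp$ as well.
\end{proof}

\section{Appendix B: propagation estimates}

We prove Proposition \ref{prop:LR}. The bound (\ref{LRd}) is the Lieb--Robinson estimate \cite{LR,NSY}, and (\ref{LRb}) is deduced from it by separating short and long ranges, as in \cite{MKN}.

\begin{proof}[Proof of (\ref{LRa})]
Let $d:=d(x,y)$, $q:=k+\nu+1$ and $N:=\norm\Phi_q\norm A_{x,q}$. If $d>0$, then $\E_{y,d/3}\Phi_y$ and $\E_{x,d/3}A$ commute. In all cases, this gives $\norm{[\Phi_y,A]}\le C(1+d)^{-q}N$. If $r\ge2d$, then $\E_{y,r/2}\Phi_y$ and $\E_{x,r}A$ are supported in $B(x,r)$, so $\tl_{x,r}([\Phi_y,A])\le C(1+r)^{-q}N$. Hence $\tl_{x,r}([\Phi_y,A])\le C(1+r+d)^{-q}N$ for every $r$, and (\ref{LRa}) follows.
\end{proof}

\begin{proof}[Proof of (\ref{LRd})]
Reversing the generator, we may estimate $U^*AU$ instead. Fix a unitary $D$ supported outside $B(x,r+2pR)$, and let $c_X(u)$ be the supremum of $\norm{[U(u)^*AU(u),D]}$ over $A\in\cA_X$ with $\norm A\le1$. Let $Z_X$ be the sum of the $Z_y$ such that $B(y,R)$ meets $X$. By the Jacobi identity, $g(u):=[U(u)^*AU(u),D]$ satisfies
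$$g'=-i[U^*Z_XU,g]+i[U^*AU,[U^*Z_XU,D]].$$
The first term preserves the norm, so
$$c_X(u)\le c_X(0)+2\kappa\sum_{y:\,B(y,R)\cap X\ne\emptyset}\int_0^uc_{B(y,R)}(u')\,du'.$$
We iterate this inequality $p$ times, starting from $X=B(x,r)$. There are at most $V(r+R)$ choices of $y$ at the first step, and at most $V(2R)$ at each later step. All the sets that occur lie in $B(x,r+2pR)$, so the terms $c_X(0)$ vanish. We conclude with $c_X\le2$ and (\ref{tail}).
\end{proof}

\begin{proof}[Proof of (\ref{LRb})]
Suppose first that $\norm{Z_y(u)}\le\kappa$, that $T\le\ell^{1/4}$, and that $\ell$ is large in terms of $\kappa,c_0,\nu$. Set $R:=\ell^{1/(2\nu+2)}$ and $p_0:=\lfloor\ell/(2R)\rfloor$. Then $p_0\ge\sqrt\ell$, and $2e\kappa TV(2R)/p_0\le C\kappa\ell^{-1/4}\le1/2$. Let $A^0(u)$ be the evolution of $A$ under the truncated generator $Z^0_y:=\E_{y,R}Z_y$. By (\ref{LRd}),
$$\tl_{x,r+2pR}(A^0(u))\le2V(r+R)\,2^{-p}\norm A\qquad\text{for all }p\ge p_0.$$
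Using the trivial bound for radii smaller than $r+\ell$, we deduce that
$$\norm{A^0(u)}_{x,\nu+1}\le C(1+r)^{2\nu+1}\ell^{\nu+1}\norm A.$$
On the other hand, $\norm{Z(u)-Z^0(u)}_{\nu+1}\le2\Xi$, where
$$\Xi:=\sup_{u,y}\ \sup_{r'\ge R}\,(1+r')^{\nu+1}\,\tl_{y,r'}(Z_y(u)).$$
By Duhamel's formula and (\ref{LRa}), $\norm{UAU^*-A^0(T)}\le CT\,\Xi\sup_u\norm{A^0(u)}_{x,\nu+1}$. Altogether,
\begin{equation}\label{split}
\tl_{x,r+\ell}(UAU^*)\le C(1+r)^{2\nu+1}\ell^{\nu+2}\big(2^{-\sqrt\ell}+\Xi\big)\norm A.
\end{equation}

For a general $Z$, we change time so that $\norm{Z(u)}_{k'}\le1$ and $T\le1+|Z|_{k'}$. Then $\kappa=1$ and $\Xi\le R^{\nu+1-k'}$, so (\ref{split}) implies (\ref{LRb}) for $k'$ large. In the remaining cases, where $\ell$ is bounded or $T>\ell^{1/4}$, the estimate is trivial as soon as $k'\ge4k$.
\end{proof}

\begin{remark}\label{rk:stretched}
If $H$ satisfies (L) with a stretched exponential $f$, then (\ref{split}) applies with $Z=\pm H$ and $\kappa=f(0)$. It gives $\tl_{x,r+\ell}(\tau^H_t(A))\le C(1+r)^{2\nu+1}e^{-\ell^a}\norm A$ for $|t|\le\ell^{1/4}$ and some $a>0$.
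\end{remark}

\begin{proof}[Proof of (\ref{LRc})]
Write $A=\sum_{l\ge0}A_l$ with $A_0:=\E_{x,0}A$ and $A_l:=(\E_{x,l}-\E_{x,l-1})A$. Then $A_l\in\cA_{B(x,l)}$ and $\norm{A_l}\le C(1+l)^{-k'}\norm A_{x,k'}$. We use (\ref{LRb}) for radii larger than $2l$ and the trivial bound for the others. This yields
$$\norm{UA_lU^*}_{x,k}\le C(1+|Z|_{k'})^{k'}(1+l)^{k+2\nu+1}\norm{A_l}.$$
The sum over $l$ converges once $k'\ge k+2\nu+3$.
\end{proof}

\end{document}
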